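\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\ra{\rightarrow}
\def\eps{\varepsilon}
\def\es{\slashed{\varepsilon}}
\def\cA{{\cal A}}
\def\cJ{{\cal J}}
\def\cO{{\cal O}}
\def\mone{m_{\tilde t_1}}
\def\mtwo{m_{\tilde t_2}}
\def\head#1{\begin{flushleft}{\bf #1}\end{flushleft}}

\begin{document}

\begin{titlepage}
\vspace*{0.6in}
\begin{center}
{\Large\bf Supersymmetric QCD Parity Nonconservation in\\[4pt]
Top Quark Pairs at Hadron Colliders:\\[4pt]
Analytic Form, Sign and Bounds}\\
\vspace{.3in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.3in}

\begin{center}\begin{minipage}{5in}
\baselineskip=0.25in
\begin{center} ABSTRACT\end{center}

When the two top squarks differ in mass, gluino loops make the rates for
right- and left-handed top quarks unequal. We reduce the one-loop asymmetry,
in both $gg$ fusion and $q\bar q$ annihilation, to a few elementary parameter
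integrals that are exact in all masses. In $gg$ fusion it vanishes at threshold
as the cube of the top velocity, and it decouples as the fourth power of the
superpartner masses, with a coefficient that we give in closed form.
We show that a second-power term is also absent at two loops.
For $t\bar t$ masses below the superpartner scale $\Lambda$, we prove that
$gg$ fusion favors the chirality of the lighter stop at every angle.
In this range the asymmetry is below $0.003\,\alpha_s(M_{t\bar t}/\Lambda)^4$
for $gg$ and, with symmetric cuts, below
$0.09\,\alpha_s(M_{t\bar t}/\Lambda)^2$ for $q\bar q$, for any stop mixing and
any parton distributions. At very high energy both channels approach the same
constant, so the $gg$ asymmetry must change sign.

\end{minipage}\end{center}
\end{titlepage}

\baselineskip=18pt

\section{Introduction}
\indent

In Ref.~\cite{lyz}, Li, Yuan and Zhou studied the parity violating asymmetry
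$\cA$ that supersymmetric (SUSY) QCD loops induce in $q\bar q\ra t\bar t$.
Evaluating it numerically for four sets of stop parameters, they found that it
can reach about 3\% at the Tevatron if one stop is as light as 50\,GeV.
(An earlier estimate was given in Ref.~\cite{sullivan}, and the electroweak
contributions were studied in Ref.~\cite{kao}.)
The process $gg\ra t\bar t$, which dominates at the LHC, was not included.

The most complete one-loop calculation is that of Berge, Hollik, Mosle and
Wackeroth \cite{berge}. They expressed both channels through a large set of
form factors and explored the parameter space numerically.
For heavy superpartners the asymmetry has been studied with dimension-six
operators \cite{haba}, whose one-loop coefficients are now known in the general
minimal supersymmetric model \cite{kraml}. However, no operator of this
dimension gives a P-odd, CP-even term in $gg\ra t\bar t$ at tree level
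\cite{bhs}, so this approach does not reach the leading effect in the main LHC
channel. Closed forms for the $q\bar q$ vertex corrections in related models
appear in Ref.~\cite{lrs}, for a massless top quark and degenerate loop masses,
but $gg$ fusion is again treated numerically there.
To our knowledge, the leading heavy-mass term of the $gg$ asymmetry, its sign,
and its largest possible value have not been determined analytically.

These are the questions that we answer in this paper.
The asymmetry in $gg$ fusion comes from a single class of helicity amplitudes.
For that class all $s$-channel diagrams vanish, and the rest combine into three
parameter integrals. The one-loop amplitudes themselves are contained in
Ref.~\cite{berge}; what is new is this reduced form and what can be proved
from it. We obtain the threshold and decoupling laws, the sign and the exact
maximum of the $gg$ asymmetry below the superpartner scale, explicit bounds for
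both channels, and a common high energy limit.
We also show that the decoupling law survives at two loops.

\section{SUSY QCD Corrections and Parity Violation}

\head{I. Squark mixings}

We use the conventions of Ref.~\cite{lyz}, with
$\tilde t_1=\tilde t_L\cos\theta_{\tilde t}+\tilde t_R\sin\theta_{\tilde t}$ and
$\mone<\mtwo$. The right-handed minus the left-handed content of $\tilde t_i$ is
\begin{equation}
w_1=-w_2=-\cos 2\theta_{\tilde t}.
\end{equation}
As in that work, CP is conserved and the squarks of the incoming quarks have a
common mass $m_{\tilde q}$. We write $M$ for the gluino mass and $m$ for the
mass of the stop in the loop, and we assume $\mone+M>m_t$.
The P-odd part of each diagram is $w_i$ times a function of $m=m_{\tilde t_i}$.
Hence, at one loop,
\begin{equation}
\cA\equiv\frac{\sigma_R-\sigma_L}{\sigma_R+\sigma_L}
=w_1\left[\Phi(\mone)-\Phi(\mtwo)\right],
\label{adef}
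\end{equation}
where $R$ and $L$ denote the top helicity in the $t\bar t$ rest frame and the
denominator is the Born rate. Our task is to find $\Phi$.

\head{II. Renormalized amplitudes and the asymmetry}

Let the partons have momenta $k_1,k_2$ and the top quark and antiquark have
momenta $p,\bar p$. With $s=M_{t\bar t}^2$, $\beta^2=1-4m_t^2/s$ and
$c$ the cosine of the scattering angle, define
\begin{equation}
\tau_j=2p\cdot k_j=s\,r_j,\qquad r_{1,2}=(1\mp\beta c)/2,\qquad \nu=1-\beta^2 .
\end{equation}
CP invariance gives $\sigma_{RR}=\sigma_{LL}$, where the second label refers to
the antitop. Only the states $t_R\bar t_L$ ($\lambda=+1$) and $t_L\bar t_R$
($\lambda=-1$) therefore contribute to $\cA$. Like-helicity gluons do not
produce these states at the Born level \cite{mp}, so we need only gluons of
helicities $h$ and $-h$.

Both gluons can then be given the same polarization vector $\eps$, with
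$\eps^2=\eps\cdot k_j=0$. The three-gluon vertex and the
$gg\tilde t\tilde t^*$ vertex vanish for this choice.
For gluon colors $A,B$, the Born amplitude and the P-odd part of the on-shell
renormalized loop amplitude are
\begin{align}
M_0&=2g_s^2(\eps\cdot p)(\bar u\es v)
\left[\frac{T^AT^B}{\tau_1}+\frac{T^BT^A}{\tau_2}\right],\label{born}\\
\delta M&=2g_s^2(\eps\cdot p)(\bar u\es v)\,\lambda\beta
\sum_i\frac{\alpha_sw_i}{4\pi}
\Big[T^AT^B\big(\tfrac32G_1-\tfrac16S_1\big)
+T^BT^A\big(\tfrac32G_2-\tfrac16S_2\big)\nonumber\\
&\hspace{2in}+\tfrac14\delta^{AB}\big(S_1+S_2+G_1+G_2+Y\big)\Big].
\label{loop}
\end{align}
Here $S_1=S(\tau_1,\eta)$ and $S_2=S(\tau_2,-\eta)$, and likewise for $G_j$,
with $\eta=h\lambda/\beta$. As derived in the Appendix,
\begin{align}
S&=\frac s2\int\! dx\,x^3y\int\! d^2a\left\{
\frac{x(1-a_1-4a_0a_2)+ya_1}{\Delta_x^2}
-\eta\,ya_1\left[\frac{1-\nu}{\Delta_x^2}+\frac{\nu}{\Delta_0^2}\right]\right\},
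\label{S}\\
G&=\frac s2\int\! dx\,xy^3\int\! d^2a\left\{
\frac{x(1-a_1)+y(a_1+4a_0a_2)}{\Delta_y^2}
-\eta\,a_1\left[\frac{y+\nu x}{\Delta_y^2}-\frac{\nu x}{\Delta_0^2}\right]\right\},
\label{G}\\
Y&=\frac s2\int\! dx\,x^2y^2\!\int\! da\,db\,
\frac{1-(x-y)(2a-1)(2b-1)-\eta(2b-1)[2y+\nu(x-y)]}{\Delta_X^2}\nonumber\\
&\qquad+2m_t^2\eta\int\! dx\,(x-y)\left[N(\tau_1)-N(\tau_2)\right].
\label{Y}
\end{align}
All parameters run from 0 to 1, $y=1-x$, and
$d^2a=da_0da_1da_2\,\delta(1-a_0-a_1-a_2)$. The denominators, with the usual
$-i0$ understood, are
\begin{align}
&D=xm^2+yM^2-xym_t^2,\qquad
\Delta_z=D+xy\tau a_1-z^2s\,a_0a_2\quad(z=x,y,0),\nonumber\\
&\Delta_X=D+xy\left[ab\,\tau_1+(1-a)(1-b)\tau_2\right],
\end{align}
and $N(\tau)=x^2y^2\int d^2a\,a_1/\Delta_0^2$.

The color sum in the interference of (\ref{born}) and (\ref{loop}) is
$s/(\tau_1\tau_2)$ times
\begin{equation}
\sum_{j=1,2}\left[9(1-r_j)G_j+\big(\tfrac19+r_j\big)S_j\right]+Y
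\equiv\frac{s}{12}\,(f-\beta c\,\eta\,g),
\label{fg}
\end{equation}
which defines $f$ and $g$. The coefficient of $\eta$ is odd under
$\tau_1\leftrightarrow\tau_2$, so $g$ is regular at $\beta c=0$.
We also have
$|(\eps\cdot p)\,\bar u\es v|^2=s^2\beta^2(1-c^2)(1+h\lambda c)^2/16$.
The averaged Born matrix element squared is
$g_s^4(7+9\beta^2c^2){\cal N}/[48(1-\beta^2c^2)^2]$, with
${\cal N}=1-\beta^4c^4+2\beta^2\nu(1-c^2)$. Summing over $h$ and $\lambda$ gives
\begin{equation}
\Phi_{gg}=\frac{\alpha_s}{32\pi}\,
\frac{s^2\beta^3(1-c^2)(1-\beta^2c^2)}{(7+9\beta^2c^2)\,{\cal N}}\;
{\rm Re}\left[(1+c^2)f-2c^2g\right].
\label{phigg}
\end{equation}

The same method applies to $q\bar q\ra t\bar t$. Keeping the part even in $c$,
which is all that survives cuts symmetric between $t$ and $\bar t$, we find
\begin{align}
\Phi_{q\bar q}=\frac{\alpha_s/2\pi}{2-\beta^2(1-c^2)}\,{\rm Re}\Big\{
&\beta(1+c^2)\Big[\tfrac32G_q-\tfrac16S_q
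-\tfrac38\big(E_+(\tau_1)+E_+(\tau_2)\big)\Big]\nonumber\\
&-\tfrac34c\big[E_-(\tau_1)-E_-(\tau_2)\big]\Big\}.
\label{phiqq}
\end{align}
The vertex and box functions are
\begin{align}
S_q&=\frac s2\int\! dx\,da\,\frac{x^3(1-2a)^2}{D-a(1-a)x^2s},\qquad
G_q=\frac s2\int\! dx\,da\,\frac{y^2[1-y(1-2a)^2]}{D-a(1-a)y^2s},\label{vq}\\
E_\pm&=s\int\! d^3y\left[\frac1{\Delta_q}
+\frac{sy_0y_2\pm(M^2-x^2m_t^2)+(1\mp1)xZm_t^2}{\Delta_q^2}\right].\label{E}
\end{align}
In (\ref{E}) the integral is over the simplex $x+y_0+y_1+y_2=1$, with
$Z=y_0+y_2$ and
$\Delta_q=xm^2+Z(M^2-xm_t^2)+y_1[m_{\tilde q}^2+x(\tau-m_t^2)]-y_0y_2s$.

\head{III. Threshold and heavy superpartners}

Eq.~(\ref{phigg}) shows that the $gg$ asymmetry vanishes as $\beta^3$ at the
$t\bar t$ threshold, compared with $\beta$ in (\ref{phiqq}).
It also contains no term of second order in the inverse superpartner masses.
For heavy superpartners every denominator reduces to $D$, and
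\begin{equation}
f\ra\int\! dx\,\frac{xy\,(18y^2+6xy+\tfrac{11}{9}x^2)}{D^2},\qquad
g\ra\int\! dx\,\frac{xy\,(9y^3-x^2y)}{D^2}.
\label{lead}
\end{equation}
To the same accuracy $m_t$ can be dropped from $D$. With $\rho=m^2/M^2$,
\begin{align}
M^4f&\ra\frac{6(162\rho^3+378\rho^2-75\rho+11)\ln\rho
-2635\rho^3+2331\rho^2+387\rho-83}{54(\rho-1)^5},\label{fc}\\
M^4g&\ra\frac{6\rho(9\rho^3+36\rho^2-3\rho-2)\ln\rho
-167\rho^4+42\rho^3+180\rho^2-58\rho+3}{6(\rho-1)^6}.\label{gc}
\end{align}
At $\rho=1$ these equal $209/180$ and $17/60$. Together with (\ref{phigg}),
they give the complete dimension-eight term of the asymmetry, with the top mass
kept exactly in the kinematic factor.

\head{IV. Sign and upper bounds}

Let $m_0$ be the smaller of $\mone$ and $M$. (For $q\bar q$ annihilation we
also require $m_{\tilde q}\ge m_0$.) Define
\begin{equation}
\Lambda^2=m_0^2-m_t^2/4 .
\end{equation}
In the Appendix we prove, without any expansion in the masses, that for
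$4m_t^2<s\le\Lambda^2$ and $|c|<1$,
\begin{equation}
\Phi_{gg}(m)>0,\qquad \frac{\partial\Phi_{gg}}{\partial m^2}<0
\qquad{\rm for\ all}\ m\ge\mone .
\label{mono}
\end{equation}
By (\ref{adef}), $\cA_{gg}$ then has the sign of $w_1$ at every angle.
A mostly right-handed $\tilde t_1$ gives an excess of right-handed top quarks,
and a mostly left-handed one gives an excess of left-handed top quarks.
At $c=0$ this holds up to the pair threshold $s=4m_0^2$, since $g$ drops out
and every numerator in $f$ is nonnegative.

Because $\Phi_{gg}(\infty)=0$, the supremum of $|\cA_{gg}|$ over $\mtwo$ and
$\theta_{\tilde t}$ is exactly $\Phi_{gg}(\mone)$. It is approached for unmixed
stops with $\mtwo\gg\mone$. For $s\le\Lambda^2$ we further obtain
\begin{equation}
|\cA_{gg}|\le0.003\,\alpha_s\,|\cos2\theta_{\tilde t}|\,\frac{s^2}{\Lambda^4},
\qquad
|\cA_{q\bar q}|\le0.09\,\alpha_s\,|\cos2\theta_{\tilde t}|\,
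\frac{\beta s}{\Lambda^2}.
\label{bounds}
\end{equation}
The hadronic asymmetry is an average of the partonic ones, weighted by positive
Born rates. For any $pp$ or $p\bar p$ sample with symmetric cuts and
$M_{t\bar t}\le\Lambda$, it follows that
\begin{equation}
|\cA|\le0.09\,\alpha_s\,\langle M_{t\bar t}^2\rangle/\Lambda^2,
\label{had}
\end{equation}
whatever the collider energy and the parton distribution functions.

\head{V. High energy limit}

When $\sqrt s$ is much larger than all the masses, at fixed $|c|<1$, the
stop-mass dependence of $\delta M$ becomes proportional to $M_0$.
Both channels then tend to
\begin{equation}
\cA_\infty=\frac{2\alpha_s}{3\pi}\,w_1\int_0^1\! dx\,x\,
\ln\frac{x\mone^2+yM^2-xym_t^2}{x\mtwo^2+yM^2-xym_t^2}.
\label{plateau}
\end{equation}
This is the difference between the wave function renormalizations of $t_R$ and
$t_L$. It depends only on mass ratios, like the non-decoupling corrections of
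Ref.~\cite{hn}. Its sign is opposite to that of $w_1$. In view of (\ref{mono}),
the $gg$ asymmetry must therefore change sign at some $M_{t\bar t}>\Lambda$,
for every angle and every spectrum with $w_1\ne0$ and $\Lambda>2m_t$.

\head{VI. Two-loop order}

A two-loop term of order $\alpha_s^2s/M_S^2$, with $M_S$ the superpartner scale,
could exceed the one-loop term of order $\alpha_ss^2/M_S^4$.
We now show that $gg$ fusion has no such term, with or without logarithms.
The argument is an angular momentum selection rule of the kind discussed in
Ref.~\cite{select}.

Terms of order $1/M_S^2$ come from operators of dimension at most six.
After the equations of motion are used, the only P-odd and CP-even ones are
four-quark operators \cite{bhs}. Their coefficients begin at order $\alpha_s^2$,
and they have no tree matrix element in $gg\ra t\bar t$ or $gg\ra t\bar tg$.
At relative order $\alpha_s^2$ we are left with their one-loop matrix element in
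$gg\ra t\bar t$.\footnote{For four heavy quarks, its contribution to the
unpolarized rate was calculated in Ref.~\cite{drv}.}
This interferes with the Born amplitude, so again only opposite-helicity gluons
contribute to $\cA$, and diagrams with a three-gluon vertex vanish.

In the remaining diagrams a quark line joins two legs of the operator and
carries zero, one or two of the external gluons.
With no gluon, the P-odd part of the loop is a constant times
$\bar t\,i\gamma_5t$, which CP forbids.
With one gluon of momentum $k$, the loop depends only on $k$.
Gauge invariance and CP restrict its P-odd part to
$(k^2\gamma^\mu-k^\mu\slashed k)\gamma_5$, which vanishes on shell.
With both gluons, the loop is a Dirac matrix built from $k_1$, $k_2$ and two
factors of $\eps$. It would have to carry two units of angular momentum along
the beam, whereas an antisymmetrized product of $\gamma$ matrices carries at
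most one. All three contributions are thus zero.
(The $qg$ initial state is not protected in this way.)

\section{Numerical Results and Conclusion}
\indent

The numbers in this section follow by direct substitution in the formulas above,
with $m_t=173$\,GeV and $\alpha_s=0.1$. Table~1 gives the leading term of the
largest $gg$ asymmetry at $c=0$ for two spectra, together with the bounds
(\ref{bounds}) for $m_0=1$\,TeV.

\begin{table}[h]
\caption{The leading term of $\Phi_{gg}(\mone)$ at $c=0$, from (\ref{phigg}) and
(\ref{fc}), for two values of $(\mone,M)$ in TeV. The last two columns are upper
bounds for all angles and all spectra with $m_0\ge1$\,TeV.}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$M_{t\bar t}$ (GeV)&$(1,1)$&$(1,2)$&bound on $|\cA_{gg}|$&bound on $|\cA_{q\bar q}|$\\ \hline
500&$2.6\times10^{-6}$&$3.8\times10^{-7}$&$2.0\times10^{-5}$&$1.7\times10^{-3}$\\
700&$1.9\times10^{-5}$&$2.8\times10^{-6}$&$7.4\times10^{-5}$&$3.9\times10^{-3}$\\
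900&$6.8\times10^{-5}$&$1.0\times10^{-5}$&$2.0\times10^{-4}$&$6.8\times10^{-3}$\\ \hline
\end{tabular}
\end{center}
\end{table}

If all the squarks and the gluino are heavier than 1\,TeV, the SUSY QCD
asymmetry of events with $M_{t\bar t}<500$\,GeV cannot exceed 0.17\%, and that
of the $gg$ events cannot exceed 0.002\%. More generally, (\ref{had}) shows that
the 3\% level of Ref.~\cite{lyz} cannot be reached with $M_{t\bar t}\le\Lambda$.
Percent-level effects do return far above the thresholds, however heavy the
superpartners are. For example, $M=\mone=\mtwo/3\gg m_t$ gives
$\cA_\infty=-0.019\,w_1$.

Our formulas pass two analytic checks against the literature.
First, take $m_t=0$ and $m=M$. The $\eta$-independent part of the bracket in
(\ref{loop}), averaged over color with $A=B$, is $31s/(2160M^4)$ at low energy.
Crossing to forward quark--gluon scattering at squared energy $s'$ gives the
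amplitude $31\alpha_s^2s'^2/(540M^4)$ for one chirality.
This must equal $(2s'^2/\pi)\int ds\,\sigma/s^2$, where \cite{bhsz}
\begin{equation}
\sigma(qg\ra\tilde q\tilde g)=\frac{\pi\alpha_s^2}{s}
\left[\ln\frac{1+\tilde\beta}{1-\tilde\beta}-\frac79\tilde\beta\right],
\qquad\tilde\beta^2=1-\frac{4M^2}{s}.
\end{equation}
The dispersion integral is
$(\alpha_s^2s'^2/8M^4)(\tfrac23-\tfrac{28}{135})$, which agrees.
Second, in the same limit (\ref{vq}) gives $2S_q=z/12+z^2/180+\dots$ and
$2G_q=z/4+z^2/36+\dots$ with $z=s/M^2$. These are the scalar and fermion form
factors of Ref.~\cite{lrs}. We have not made a numerical comparison with
Ref.~\cite{berge}.

In conclusion, the parity asymmetry of the dominant LHC channel begins at the
fourth power of $M_{t\bar t}/M_S$ through two loops. At one loop and below
$\Lambda$, its sign is fixed by the lighter stop, and its maximum is given by
(\ref{phigg}). The constants in (\ref{bounds}) are not optimal, and these bounds
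do not cover $M_{t\bar t}>\Lambda$, where (\ref{phigg}) and (\ref{phiqq}) must be
used directly. The two-loop correction to the fourth-power term remains to be
calculated.

\vspace{1cm}
\begin{center}
{\bf Appendix}
\end{center}

\head{A. Spinor identities}

Take $k_1$ along the $z$ axis, $p$ in the $xz$ plane, and
$\eps=(0,1,ih,0)/\sqrt2$. Write $e=\eps\cdot p$, $K=p+\bar p$, $Q=p-\bar p$ and
$\xi=h\lambda$. For $\lambda=\pm1$ we have $\bar uv=\bar u\gamma_5v=0$ and, up
to a common phase,
\begin{align*}
J^\mu\equiv\bar u\gamma^\mu v&=\sqrt s\,(0,c,-i\lambda,-\sqrt{1-c^2}),&
\bar u\gamma^\mu\gamma_5v&=\lambda\beta J^\mu,\\
\tfrac12\bar u[\gamma^\mu,\gamma^\rho]v&=\frac{2m_t}{s}(K^\mu J^\rho-K^\rho J^\mu),&
\tfrac12\bar u[\gamma^\mu,\gamma^\rho]\gamma_5v
&=-\frac{2m_t\lambda}{s\beta}(Q^\mu J^\rho-Q^\rho J^\mu).
\end{align*}
With $\cJ=\bar u\es\gamma_5v$ and $R=(s\beta^2\eta+\tau_1-\tau_2)/4$, it follows that
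\begin{equation}
e\,\bar u\slashed k_1\gamma_5v=R\cJ,\qquad
\bar u\slashed k_1\es\gamma_5v=m_t\eta\cJ,\qquad
\bar u\slashed k_1\slashed k_2\es\gamma_5v=\tfrac s2(1-\eta)\cJ .
\label{spin}
\end{equation}
Under $k_1\leftrightarrow k_2$, both $R$ and $\eta$ change sign. Similarly,
\begin{equation}
\bar u\slashed k_j\es v=m_t\,\bar u\es v,\qquad
\bar u\slashed k_1\slashed k_2\es v=\tfrac s2(1-\xi\beta)\,\bar u\es v .
\label{spinv}
\end{equation}

\head{B. Gluon fusion}

The P-odd part of a one-particle irreducible stop--gluino loop on the top line
is $(\alpha_sw_i/4\pi)\,\cO\gamma_5$. Here $\cO$ is the part of
$\int d^dl/(i\pi^2)$ that is odd in $\gamma$ matrices, with propagators
$1/(\slashed l-M)$ and $1/(r^2-m^2)$.
Each gluon inserts $-\es$ on the gluino or $-2\eps\cdot r$ on the stop.
The Feynman parameters of the stop lines sum to $x$ and those of the gluino
lines to $y$. For a shifted loop momentum $\ell$, the numerators
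$\{1,\ell^\mu\ell^\rho\}$ give $\{-1/\Delta,\frac12g^{\mu\rho}(C-\ln\Delta)\}$ in a
triangle and $\{1/\Delta^2,-g^{\mu\rho}/2\Delta\}$ in a box, where $C$ is the
ultraviolet pole.

The self-energy is $\cO=\slashed q\,\Sigma(q^2)$, with
$\Sigma=\int dx\,x[C-\ln(xm^2+yM^2-xyq^2)]$. We denote by $B_0(q^2)$ the same
integral without the factor $x$. On-shell renormalization subtracts
$\Sigma(m_t^2)$ from the self-energy and $\Sigma(m_t^2)\es$ from each vertex.

The color factor of one gluon is $-\frac16T^A$ on the stop and $\frac32T^A$ on
the gluino, and that of the self-energy is $\frac32-\frac16$. For two gluons it is
\[
-\tfrac16T^AT^B+\tfrac14\delta^{AB}\ \ (\mbox{both on }\tilde t),\qquad
\tfrac32T^AT^B+\tfrac14\delta^{AB}\ \ (\mbox{both on }\tilde g),\qquad
-\tfrac14\delta^{AB}\ \ (\mbox{one on each}).
\]
We consider the ordering with virtual top momentum $q=p-k_1$, put $\tau=\tau_1$,
and quote diagrams in units of $2g_s^2e\cJ\,\alpha_sw_i/4\pi$.
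In one-dimensional integrals we write $a$ for $a_1$, and we define
$L(\tau)=\int da\,xy/\Delta_0=\tau^{-1}\ln(1+xy\tau/D)$.

{\it Gluons on the stop.} The vertex next to the outgoing top quark is
\begin{equation}
\cO_S=\int\! x\,dx\,da\left[\es\,(C-\ln\Delta_0)
+2exy\,\frac{a\slashed q+(1-a)\slashed p}{\Delta_0}\right]-\Sigma(m_t^2)\es .
\label{OS}
\end{equation}
It enters the amplitude as $\bar u\,\cO_S(\slashed q-m_t)\es\gamma_5v/\tau$, and
the vertex next to the antitop gives an equal term. The self-energy gives
$-[\Sigma(q^2)-\Sigma(m_t^2)]/\tau=\int dx\,xL$. By (\ref{spin}), their sum is
\begin{align*}
S_v&=\int\! dx\,x\left\{L+\frac2\tau\int\! da\left[-\ln\frac{\Delta_0}{D}
+xy\,\frac{(2a-1)m_t^2\eta-a\tau}{\Delta_0}\right]\right\}\\
&=-\int\! dx\,x\,(L+2m_t^2\eta N),
\end{align*}
where the last step is an integration by parts in $a$.
The box has numerator $\slashed l\,(2\eps\cdot r)^2$. Between the spinors the
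shift of $l$ reduces to $-xa_1k_1$, so that
\[
S_\Box=2\int\! dx\,x^2y\int\! d^2a\left[\frac1{\Delta_x}-\frac{xya_1R}{\Delta_x^2}\right].
\]
Setting $a_0=(1-a_1)b$ and integrating by parts, first in $a_1$ and then in $b$,
we obtain
\[
\int\! d^2a\left[\frac2{\Delta_x}-\frac{xy\tau a_1}{\Delta_x^2}\right]
=\int\!\frac{da}{\Delta_0}+\frac{x^2s}{2}\int\! d^2a\,\frac{1-a_1-4a_0a_2}{\Delta_x^2}.
\]
Since $2R=\tau-s(1-\beta^2\eta)/2$, the terms in $L$ cancel in $S=S_v+S_\Box$,
and (\ref{S}) follows.

{\it Gluons on the gluino.} For $l'=l+k$ we use the second-order form
\begin{equation}
\slashed l'\es\slashed l+M^2\es
=\slashed l'(2\eps\cdot l+\slashed k\es)-(l'^2-M^2)\es .
\label{second}
\end{equation}
The vertex becomes
\begin{align}
\cO_G={}&\int\! y\,dx\,da\left[-\es\,(C-\ln\Delta_0)
+\frac{(x\slashed p+ya\slashed k_1)(2xe+\slashed k_1\es)}{\Delta_0}\right]\nonumber\\
&+[B_0(q^2)-\Sigma(m_t^2)]\es .
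\label{OG}
\end{align}
Let a bar denote $m\leftrightarrow M$, followed by $x\leftrightarrow y$.
As $\Sigma+\bar\Sigma=B_0$, the two vertices and the self-energy sum to
$G_v=-\bar S_v-\int dx\,L$.

In the box, the middle gluino propagator and its two vertices give
$2(\eps\cdot l)\es$. We then apply (\ref{second}) with $k=K$; the shift of $l'$
is $xp+ya_0K+ya_1k_1$. The three terms of (\ref{second}) give, in order,
\[
G_\Box=-\bar S_\Box+V+\int\! dx\,L,\qquad
V=\frac s2\int\! dx\,xy^3\int\! d^2a\,\frac{1-\eta a_1}{\Delta_y^2},
\]
where we used the symmetry $a_0\leftrightarrow a_2$.
Hence $G=G_v+G_\Box=V-\bar S$, which is (\ref{G}).

{\it One gluon on each line.} Put gluon 1 on the gluino. Let $ya$ be the
parameter of the gluino before it absorbs its gluon, and $xb$ that of the stop
after it does so. The numerator is (\ref{second}) with $k=k_1$, times
$2\eps\cdot r$, and the shift of $l'$ is $xp+yak_1-x(1-b)k_2$. The result is
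\begin{align*}
X=\int\! dx\bigg\{L(\tau_1)+\int\! da\,db\bigg[&\frac{xy(x-y)}{\Delta_X}\\
&+x^2y^2\,\frac{2[x(1-b)+ya]R+m_t^2\eta-\frac s2(1-b)(1+\eta)}{\Delta_X^2}\bigg]\bigg\}.
\end{align*}
The other assignment, $X'$, follows from $k_1\leftrightarrow k_2$.
We substitute $(a,b)\ra(1-a,1-b)$ in $X'$ and use the symmetry of $\Delta_X$
under $a\leftrightarrow b$. With $L_j=L(\tau_j)$, this gives
\begin{align*}
X+X'=\int\! dx\bigg\{L_1+L_2+\int\! da\,db\bigg[&\frac{2xy(x-y)}{\Delta_X}\\
&-x^2y^2\,\frac{2(x-y)(2b-1)R+\frac s2[1-(2b-1)\eta]}{\Delta_X^2}\bigg]\bigg\}.
\end{align*}
An integration by parts in $a$ yields
\[
\int\! da\,db\,\frac{2xy}{\Delta_X}=L_1+L_2+\frac{x^2y^2}{2}\int\! da\,db\,
\frac{(2b-1)[s(2a-1)+\tau_1-\tau_2]}{\Delta_X^2}.
\]
The coefficient of $\frac14\delta^{AB}$ is $\sum_j(S_\Box+G_\Box)_j-X-X'$.
Therefore $Y=-\sum_j(S_v+G_v)_j-X-X'$, in which
$S_v+G_v=-2\int dx\,[xL+(x-y)m_t^2\eta N]$.
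The terms in $L_j$ and in $\tau_1-\tau_2$ cancel, leaving (\ref{Y}).

\head{C. Quark annihilation}

For an incoming quark of helicity $h$, the light current $j^\mu$ is proportional
to $\eps^\mu$. In (\ref{OS}) and (\ref{OG}) we replace $k_1$ by $K$ and $q$ by
$-\bar p$. This gives
\[
S_q=-\int\! x\,dx\,da\,\ln\Big[1-\frac{a(1-a)x^2s}{D}\Big],\qquad
G_q=-\bar S_q+\frac s2\int\!\frac{y^2\,dx\,da}{D-a(1-a)y^2s},
\]
and (\ref{vq}) follows on integrating by parts in $a$.

Let $P=(1+h\gamma_5)/2$ and $\bar P=1-P$. The light spinors satisfy
$Pu\bar v\bar P=P\slashed j/2$. With the Majorana flip rule, gluon and squark
exchange together insert on the gluino line
\[
g_s^2\left\{T^BT^A\left[\frac1s+\frac{P}{(l'-k_1)^2-m_{\tilde q}^2}\right]
-T^AT^B\left[\frac1s+\frac{\bar P}{(l'-k_2)^2-m_{\tilde q}^2}\right]\right\}\slashed j .
\]
Here the generators act on the light quarks, and the gluino changes from color
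$B$ and momentum $l$ to color $A$ and momentum $l'$. In the octet channel the
two terms have weights $\frac76$ and $\frac13$.

The projector $P$ replaces the P-odd numerator
$(\slashed l'\es\slashed l+M^2\es)\gamma_5$ by
$\frac12[\slashed l'\es\slashed l(\gamma_5+h)+M^2\es(\gamma_5-h)]$.
The momentum shifts are $l'_*=xp+y_0K+y_1k_1$ and $l_*=-x\bar p-y_2K-y_1k_2$.
Eqs.~(\ref{spin}) and (\ref{spinv}) give
\[
\bar u\slashed l'_*\es\slashed l_*(\gamma_5+h)v
=\lambda\left\{(\beta+\xi)sy_0y_2+m_t^2x[(\xi-\beta)x+2\xi Z]\right\}\bar u\es v .
\]
The crossed box follows from $\tau_1\ra\tau_2$ and $\xi\ra-\xi$. Altogether,
\begin{align*}
\frac{\delta M}{M_0}=\lambda\sum_i\frac{\alpha_sw_i}{4\pi}\Big\{
\beta\big(\tfrac32G_q-\tfrac16S_q\big)
&-\tfrac7{12}[\beta E_+(\tau_1)+\xi E_-(\tau_1)]\\
&-\tfrac16[\beta E_+(\tau_2)-\xi E_-(\tau_2)]\Big\}.
\end{align*}
Each pair $(h,\lambda)$ carries the fraction
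$(1+\xi c)^2/(4[2-\beta^2(1-c^2)])$ of the Born rate.
Summing, and symmetrizing in $c$, we obtain (\ref{phiqq}).

\head{D. Proof of the sign and the bounds}

Throughout, $m\ge\mone$ and $s\le\Lambda^2\le D$. Write
\[
f=\int\! dx\,\frac{xy}{D^2}f_2(x),\qquad
-\frac{\partial f}{\partial m^2}=2\int\! dx\,\frac{x^2y}{D^3}f_3(x),
\]
and similarly for $g$. Here $f_n$ and $g_n$ are read from (\ref{S})--(\ref{Y})
and (\ref{fg}), with each $1/\Delta^2$ replaced by $\phi=(D/\Delta)^n$.
We show that $|g_n|<f_n$ for $n=2,3$ and $0<x<1$. This proves (\ref{mono}),
because then $(1+c^2)f_n-2c^2g_n>0$.

The ratios $\Delta_0/D$ and $\Delta_X/D$ lie in $[1,\frac54]$.
Also $\Delta_z/D=\Delta_0/D-\psi$, with $0\le\psi\le z^2a_0a_2\le\frac14$.
By convexity,
\[
(1-\psi)^{-3}\le1+5.5\psi,\qquad(1-\psi)^{-4}\le1+8.7\psi .
\]
For the average $\langle\cdots\rangle=6\int d^2a\,a_1(\cdots)$ we have
$\langle a_1\rangle=\frac12$, $\langle a_0a_2\rangle=\frac1{20}$ and
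$\langle a_0a_1a_2\rangle=\frac1{60}$.
Below, $\phi_z$ is $\phi$ at $\Delta=\Delta_z$, and a prime denotes $d/dr$ with
$r=\tau/s$.

{\it Terms from $G$.} The numerator $x(1-a_1)+y(a_1+4a_0a_2)$ integrates to
$\frac13$, and to at most $\frac7{60}$ when weighted by $a_1$.
Convexity gives $\phi_y\ge1-\frac34ra_1$, and $\sum_j(1-r_j)r_j\le\frac12$. Thus
\[
f_n^G\ge54y^2\big(\tfrac13-\tfrac38\cdot\tfrac7{60}\big)>15.6\,y^2 .
\]
With $U(r)=\langle y\phi_y+\nu x(\phi_y-\phi_0)\rangle$ and $U_j=U(r_j)$,
\[
g_n^G=9y^2\left[\frac{U_1+U_2}{2}+\frac{U_1-U_2}{2(r_2-r_1)}\right].
\]
The difference $\phi_y-\phi_0$ and its derivative are largest in magnitude at
$\Delta_0=D$. Hence $0\le U\le y+0.275y^2$ and
$0\le-U'\le\frac34(y/2+8.7y^2/60)$. It follows that $0\le g_n^G\le13.7\,y^3$.

{\it Terms from $S$.} We have $f_n^S\ge0$, since $4a_0a_2\le(1-a_1)^2$.
With $U=\langle(1-\nu)\phi_x+\nu\phi_0\rangle$,
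\[
g_n^S=x^2y\left[-\frac{U_1+U_2}{2}+\frac{11}{18}\,\frac{U_1-U_2}{r_2-r_1}\right].
\]
Now $0\le U\le1.275$ and $0\le-U'\le0.49$. The two terms have opposite signs,
so $|g_n^S|\le1.275\,xy$.

{\it Terms from $Y$.} The $\eta$-independent numerator is nonnegative and
integrates to 1. Hence $f_n^Y\ge6xy(\frac45)^3>3.07\,xy$.
The integral $\int da\,db\,(2b-1)\phi$ vanishes at $r_1=r_2=\frac12$.
Its derivative with respect to $r_1$, at $r_2=1-r_1$, is at most
$\frac34\int da\,db\,|2b-1||a+b-1|\le\frac3{16}$ in magnitude.
The integral is therefore bounded by $\frac3{32}|\beta c|$.
Likewise, $\int d^2a\,a_1\phi_0$ changes by at most $\frac1{16}|\beta c|$
between $r_1$ and $r_2$. As $|2y+\nu(x-y)|\le2$, we get
$|g_n^Y|\le6xy(\frac3{16}+\frac1{16})=1.5\,xy$.

Adding the three parts,
$|g_n|\le13.7y^3+2.78xy<15.6y^2+3.07xy\le f_n$, as claimed.

{\it The $gg$ bound.} Every $\Delta$ is at least $\frac34D$, so (\ref{lead})
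gives $f\le\frac{16}{9}\cdot\frac{209}{180}\Lambda^{-4}$.
The bracket in (\ref{phigg}) is at most $(1+3c^2)f$, and
${\cal N}\ge1-\beta^4c^4$. The function
\[
\frac{\beta^3(1-c^2)(1+3c^2)}{(7+9\beta^2c^2)(1+\beta^2c^2)}
\]
increases with $\beta$ and is at most $\frac17$ at $\beta=1$.
Therefore $\Phi_{gg}\le\alpha_ss^2f/(224\pi)<0.003\,\alpha_ss^2/\Lambda^4$.

{\it The $q\bar q$ bound.} Put $\kappa=(s+m_t^2)/4$. Since $\tau\ge m_t^2$,
\[
\Delta_q\ge Z(M^2-\kappa)+(1-Z)(m_0^2-\kappa)\ge\tfrac34\Lambda^2 ,
\]
and the denominators in (\ref{vq}) are also at least $\frac34\Lambda^2$.
For positive $\mu_1,\mu_2$, the Cauchy--Schwarz inequality in the variable
$\ln[Z/(1-Z)]$ gives
\[
\int_0^1\frac{Z(1-Z)\,dZ}{[Z\mu_1+(1-Z)\mu_2]^2}\le\frac1{6\mu_1\mu_2}.
\]
With $m_0^2\le\frac{17}{16}\Lambda^2$, this implies
$M^2\int d^3y/\Delta_q^2\le17/(54\Lambda^2)$. In units of $s/\Lambda^2$ we find
\[
\tfrac32G_q\le\tfrac14,\qquad S_q\le\tfrac1{18},\qquad
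E_+\le\tfrac29+\tfrac2{135}+\tfrac{17}{54}<0.552 .
\]
These three functions are positive and decrease with $m$. Between the two stops,
the first bracket in (\ref{phiqq}) therefore changes by at most
$\max\{\frac14,\frac1{108}+\frac34\cdot0.552\}<0.424$ in the same units.

The numerator of the second term of $E_-$ is at most $M^2$ in magnitude.
Also $\partial\Delta_q/\partial\tau=xy_1$, whose average at fixed $Z$ is at most
$\frac16$. Hence
\[
\left|\frac{\partial E_-}{\partial\tau}\right|
\le\Big(\tfrac2{135}+2\cdot\tfrac16\cdot\tfrac43\cdot\tfrac{17}{54}\Big)
\frac{s}{\Lambda^4}<0.155\,\frac{s}{\Lambda^4}.
\]
Finally, $|\tau_1-\tau_2|=s\beta|c|$ and $2c^2\le1+c^2\le2-\beta^2(1-c^2)$.
The two stops together thus give
\[
|\cA_{q\bar q}|\le|w_1|\,\frac{\alpha_s}{2\pi}
\big(0.424+2\cdot\tfrac38\cdot0.155\big)\frac{\beta s}{\Lambda^2},
\]
which implies the second inequality in (\ref{bounds}).

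\head{E. High energy limit}

We write $\simeq$ for equality up to terms that are independent of $m$ or
suppressed by a power of $1/s$. Let $I=\int dx\,x\ln D$ and $I_0=\int dx\ln D$.
At fixed angle, a box depends on the masses at leading power only through
regions where its massless limit diverges. These are the collinear regions,
with two adjacent Feynman parameters small, and the soft regions, with three
small. A single power of $1/\Delta$ is integrable in all of them.

The $1/\Delta^2$ numerators of $S_\Box$ and of the massless parts of $E_\pm$
vanish in each region, so these functions contribute nothing.
Terms proportional to $m_t^2$ or $M^2$ are power suppressed.
Since $\tau L\simeq-\ln D$, we have $\tau S\simeq I$ and $\tau\bar S\simeq I_0-I$.
In $V$ only the corners $a_0\ra1$ and $a_2\ra1$ diverge, and each gives
$I_0/2\tau$. Hence $\tau G\simeq I$.

In $Y$ only the corners $(a,b)=(1,0)$ and $(0,1)$ diverge. At each of them
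$\int da\,db/\Delta_X^2\simeq-\ln D/(x^2y^2\tau_1\tau_2)$, and the two numerators
sum to $4x$. Thus $Y\simeq-2I(1/\tau_1+1/\tau_2)$, and the $\delta^{AB}$ term of
(\ref{loop}) cancels.

For quark annihilation, the expressions at the start of part C give
$S_q\simeq G_q\simeq I$. In both channels, therefore,
\[
\delta M\ra\lambda M_0\sum_i\frac{\alpha_sw_i}{4\pi}\,\frac43\,I(m_{\tilde t_i}).
\]
The states with $\lambda=\pm1$ make up the whole Born rate in this limit, and
(\ref{plateau}) follows.

\end{document}
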